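\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Part}{Part}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\Forb}{Forb}
\newcommand{\Hor}{\mathrm{Hor}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}

\title[Coherent extension and undecidability]{Coherent extension of partial automorphisms, locally finite groups and undecidability}
\author{Claude}
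\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no algorithm decides, from a finite list of forbidden substructures defining a Fra\"iss\'e class, whether the class has the coherent extension property for partial automorphisms. Nor is it decidable whether the automorphism group of its limit has a dense locally finite subgroup. Both results hold for classes that have strong amalgamation and the ordinary extension property (EPPA), and in whose limit every group action on a finite substructure extends to the whole structure. In particular, over finite relational languages, EPPA does not yield a dense locally finite subgroup, and a dense locally finite subgroup does not yield coherent EPPA. The latter answers a question of Siniora and Solecki. On the positive side, EPPA implies coherent EPPA for every class closed under finite powers.
\end{abstract}

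\maketitle

\section{Introduction}

This paper is about the gap between extending partial automorphisms of finite structures and extending them coherently. Siniora and Solecki \cite{SS} introduced coherence, proved coherent versions of the extension theorems of Herwig--Lascar \cite{HL} and Hodkinson--Otto \cite{HO}, and used them to construct dense locally finite subgroups of automorphism groups. We show that no effective criterion tells when such a strengthening is possible. The main results are Theorems~\ref{T:und} and~\ref{T:main}.

All languages are finite and relational. We write $\Part(A)$ for the set of isomorphisms between substructures of $A$. For a family $\cF$ of finite structures, $\Forb_e(\cF)$ is the class of finite structures into which no member of $\cF$ embeds. Automorphism groups carry the topology of pointwise convergence.

\begin{definition}
Let $A\subseteq B$ be finite structures. We call $B$ an \emph{EPPA-extension} of $A$ if there is a map $\phi\colon\Part(A)\to\Aut(B)$ with $p\subseteq\phi(p)$ for all $p$. The extension is \emph{coherent} if $\phi$ can be chosen so that $\phi(p\circ q)=\phi(p)\circ\phi(q)$ whenever $\range(q)=\dom(p)$. A class has \emph{(coherent) EPPA} if each of its members has a (coherent) EPPA-extension in the class.
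\end{definition}

For a Fra\"iss\'e class with limit $M$, Propositions 5.1 and 5.3 of \cite{SS} give
\begin{equation}\label{E:chain}
\text{coherent EPPA}\ \Rightarrow\ \Aut(M)\text{ has a dense locally finite subgroup}\ \Rightarrow\ \text{EPPA},
\end{equation}
and it is asked there whether the first implication can be reversed. The middle property goes back to a question of Vershik, see \cite{KR}, and was established for the random graph in \cite{BM}. Since \cite{SS}, many further extension theorems have been proved in coherent form; see \cite{HKN} and the survey \cite{HK}. The main test case was the class of two-graphs, which has EPPA by \cite{EHKN} and was recently shown to have coherent EPPA by Brenner, Hubi\v cka and Kone\v cn\'y \cite{BHK}.

There is one evident obstruction to coherence. A coherent map is a homomorphism on each group $\Aut(U)$ with $U\subseteq A$. By iteration, the limit of a class with coherent EPPA has the following property.

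\begin{definition}
A homogeneous structure $M$ has the \emph{lifting property} if, for every finite $U\subseteq M$, the action of $\Aut(U)$ on $U$ extends to an action on $M$ by automorphisms.
\end{definition}

For example, take infinitely many disjoint directed $4$-cycles, with a symbol for the partition into cycles. The finitely supported automorphisms form a dense locally finite subgroup, but no involution exchanges two opposite vertices of a cycle. The substantial question is whether this kind of failure is the only obstruction. EPPA and the lifting property together imply that any finitely many finite partial automorphisms of $M$ extend to elements of a finite subgroup of $\Aut(M)$, so one might expect them to imply everything in \eqref{E:chain}. We work under both assumptions.

\begin{definition}
A finite family $\cF$ of finite structures is \emph{admissible} if $\Forb_e(\cF)$ is a Fra\"iss\'e class with strong amalgamation and EPPA, and its limit $M_\cF$ has the lifting property and a primitive automorphism group.
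\end{definition}

\begin{theorem}\label{T:und}
\leavevmode
\begin{enumerate}[label=(\roman*),noitemsep]
\item No algorithm decides, given an admissible $\cF$, whether $\Aut(M_\cF)$ has a dense locally finite subgroup.
\item No algorithm decides, given an admissible $\cF$ for which $\Aut(M_\cF)$ has a dense locally finite subgroup, whether $\Forb_e(\cF)$ has coherent EPPA.
\end{enumerate}
\end{theorem}

The language is part of the input, but all its symbols can be taken of arity at most $28$. We record two consequences. Recall that a group is \emph{periodic} if all its elements have finite order.

\begin{corollary}\label{C:strict}
Neither implication in \eqref{E:chain} can be reversed, even for admissible families. There is an admissible $\cF$ such that $\Aut(M_\cF)$ has no dense periodic subgroup.
\end{corollary}

\begin{corollary}\label{C:size}
No algorithm computes from an admissible $\cF$ a number $n$ such that, if $\Forb_e(\cF)$ has coherent EPPA, then each of its three-element members has a coherent EPPA-extension in $\Forb_e(\cF)$ of size at most $n$.
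\end{corollary}

For ordinary EPPA-extensions, exhaustive search does compute such a bound.

These statements follow from a more precise theorem. A \emph{tiling system} $\tau$ consists of a finite set $\Theta$ of tiles, relations $\Hor,\Ver\subseteq\Theta^2$, and two tiles $t_0,t_1$. A \emph{tiling of side} $m\geq1$ is a map $f\colon\{1,\dots,m\}^2\to\Theta$ with $f(1,1)=t_0$ and $f(m,m)=t_1$ such that
\[
(f(i,j),f(i+1,j))\in\Hor\quad\text{and}\quad(f(i,j),f(i,j+1))\in\Ver
\]
wherever these are defined. We call $\tau$ \emph{solvable} if it has a tiling. Solvability is undecidable, by the standard encoding of Turing machines (see \cite{vEB}): the tile $t_0$ forces the rows to be the successive configurations of a given machine, and $t_1$ is a blank cell with a flag allowed only in rows where the machine has halted.

\begin{theorem}\label{T:main}
From a tiling system $\tau$ one can compute two admissible families, defining classes $\cC_\tau$ and $\cD_\tau$, with the following properties.
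\begin{enumerate}[label=(\roman*),noitemsep]
\item If $\tau$ is solvable, both classes have coherent EPPA.
\item If $\tau$ is not solvable, the automorphism group of the limit of $\cC_\tau$ has no dense periodic subgroup, and some three-element member of $\cD_\tau$ has no coherent EPPA-extension in $\cD_\tau$.
\item For every $\tau$, the automorphism group of the limit of $\cD_\tau$ has a dense locally finite subgroup.
\end{enumerate}
\end{theorem}

\begin{proof}[Proofs of Theorem~\ref{T:und} and Corollaries~\ref{C:strict} and~\ref{C:size}]
By Theorem~\ref{T:main} and \eqref{E:chain}, an algorithm as in Theorem~\ref{T:und}(i) applied to $\cC_\tau$, or as in Theorem~\ref{T:und}(ii) applied to $\cD_\tau$, would decide whether $\tau$ is solvable. For Corollary~\ref{C:strict}, take any unsolvable $\tau$, for instance one with $t_0\neq t_1$ and $\Hor=\Ver=\emptyset$. A bound as in Corollary~\ref{C:size} would let us decide solvability by a finite search in $\cD_\tau$.
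\end{proof}

Here is the idea of the proof. Our classes have antisymmetric relations that switch off their defining rules. These relations make amalgamation easy, but they cannot be placed on a tuple that an automorphism reverses. Two suitably placed involutions reverse so many tuples that, if they generate a finite group, the rules force a tiling to appear. The main work is the converse: a single tiling suffices to satisfy the rules along all dihedral orbits at once, whatever finite structure we start from. We carry this out in a profinite limit, where the involutions can be classified.

Undecidability is known for the extension of partial permutations subject to prescribed relations \cite{BW}, for joint embedding \cite{Br}, and for homogenizability \cite{Ry}. The inputs of those problems are not assumed to be Fra\"iss\'e classes, and we know of no earlier undecidability result for an extension property of finitely bounded Fra\"iss\'e classes. Several of our tools are borrowed. The profinite view of EPPA is due to Herwig and Lascar \cite{HL}. The proofs of Lemmas~\ref{L:free} and~\ref{L:branch} use valuation functions, as in \cite{HO,HKN}. Relations that exclude prescribed symmetries are familiar from tournaments and their higher-arity analogues; see \cite{Ko,SW}.

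The paper is organized as follows. Section~\ref{S:ext} reformulates coherence, proves the positive result on powers, and sets up the profinite limit. Section~\ref{S:class} defines $\cC_\tau$ and $\cD_\tau$ and extracts a tiling from two involutions. Section~\ref{S:solve} constructs the finite extensions, and Section~\ref{S:aut} completes the proof of Theorem~\ref{T:main}.

\section{Extension problems and their profinite limits}\label{S:ext}

\subsection{Coherence through free products}

An \emph{extension problem} on a finite structure $A$ consists of finite groups $H_1,\dots,H_r$, each $H_i$ acting by automorphisms on a substructure $U_i\subseteq A$, together with $p_1,\dots,p_e\in\Part(A)$. The actions need not be faithful, and $r$ and $e$ may be $0$. The group of the problem is
\[
\Gamma=H_1*\dots*H_r*F,
\]
where $F$ is free on $e$ generators. We call these generators and the elements of the groups $H_i$ \emph{basic}. Each basic element comes with a partial automorphism of $A$. A \emph{solution} is a finite structure $B\supseteq A$ with an action of $\Gamma$ by automorphisms in which every basic element extends its partial automorphism.

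\begin{lemma}\label{L:coh}
A class has coherent EPPA if and only if every extension problem on one of its members has a solution in the class.
\end{lemma}

\begin{proof}
Given a coherent $\phi$, let $H_i$ act through $H_i\to\Aut(U_i)\xrightarrow{\phi}\Aut(B)$, and let the free generators act as the $\phi(p_j)$.

Conversely, let $U_1,\dots,U_r$ represent the isomorphism types of substructures of $A$, and put $H_i=\Aut(U_i)$. For each substructure $U\cong U_i$ fix an isomorphism $p_U\colon U_i\to U$, and assign a free generator to it. Every isomorphism $p\colon U\to V$ in $\Part(A)$ has a unique expression $p_V\eta p_U^{-1}$ with $\eta\in H_i$. In a solution, let $\phi(p)$ be the action of the corresponding element of $\Gamma$. This map is coherent.
\end{proof}

The next argument is an instance of the Kaloujnine--Krasner embedding into a wreath product. In a power $B^J$, a relation holds if it holds in every coordinate.

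\begin{proposition}\label{P:power}
A class with EPPA that is closed under isomorphism and finite powers has coherent EPPA.
\end{proposition}

\begin{proof}
Consider an extension problem on $A$, and let $B$ be an EPPA-extension of $A$ in the class. Put $J=H_1\times\dots\times H_r$ and embed $A$ diagonally in $B^J$. The free generators act coordinatewise by extensions of the $p_j$. Fix $i$, and for $\eta\in H_i$ choose $s(\eta)\in\Aut(B)$ extending its action on $U_i$. Let $H_i$ act on $J$ by left multiplication in the $i$th coordinate, and put
\[
(\eta x)(j)=s(j_i)\,s(\eta^{-1}j_i)^{-1}\,x(\eta^{-1}j)\qquad(x\in B^J,\ j\in J).
\]
This is an action by automorphisms. It sends the constant function $u\in U_i$ to the constant function $\eta u$. Now apply Lemma~\ref{L:coh}.
\end{proof}

Thus the coherent Herwig--Lascar theorem for classes defined by forbidden homomorphisms \cite[Theorem 1.7(i)]{SS} follows directly from the ordinary one. We shall need only that the class of all finite structures in a given language has coherent EPPA. This is \cite[Proposition 2.3]{SS}, and it also follows from Proposition~\ref{P:power} and \cite{He}.

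\subsection{The limit of an extension problem}

Fix an extension problem on $A$. A \emph{stage} is a finite $\Gamma$-set $B\supseteq A$ such that
\begin{enumerate}[label=(S\arabic*),noitemsep]
\item $B=\Gamma A$, and every basic element extends its partial automorphism;
\item tuples of $A$ in the same $\Gamma$-orbit satisfy the same atomic formulas in $A$.
\end{enumerate}
Stages exist, since the problem has a solution among all finite structures. We say that $B'$ is \emph{above} $B$ if there is an equivariant map $B'\to B$ that is the identity on $A$. Such a map is unique and surjective. A finite $\Gamma$-set that satisfies (S1) and lies above a stage is a stage. The translates of the diagonal copy of $A$ in $B\times B'$ form a stage above both $B$ and $B'$.

Let $X$ be the inverse limit of the stages, with projections $\pi_B\colon X\to B$. It is a profinite space containing $A$. The profinite completion $G$ of $\Gamma$ acts continuously on $X$, and $X=GA$. By compactness, disjoint closed subsets of $X^n$ have disjoint images in all sufficiently high stages. Hence a locally constant function on a closed subset of $X^n$ factors through some stage.

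The group $G$ is the free profinite product of the $H_i$ and a free profinite group. Free profinite groups are torsion-free \cite{RZ}. So the theorems of Herfort and Ribes \cite{HR} on torsion and centralizers in free profinite products give the following.

\begin{fact}\label{F:HR}
Every involution of $G$ is conjugate to an element of some $H_i$. If $1\neq k\in H_i$, then the centralizer of $k$ in $G$ is contained in $H_i$.
\end{fact}

A tuple in $X$, or in a stage, is \emph{small} if all its entries lie in a single translate of $A$, and \emph{large} otherwise. The small $n$-tuples form a closed $G$-invariant subset of $X^n$. A large tuple has a large image in all sufficiently high stages.

\subsection{Three lemmas on small tuples}

\begin{lemma}\label{L:free}
An element of $G$ that fixes each entry of a large tuple is trivial.
\end{lemma}

\begin{proof}
Let $\bar y\in X^n$ be large and let $1\neq\gamma\in G$. Choose a stage $B$ in which the image of $\bar y$ is large, and let $\Omega\subseteq B^n$ be the orbit of this image. Choose a finite quotient $\Lambda$ of $\Gamma$ through which the action on $B$ factors and in which $\gamma$ has nontrivial image.

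Let $B'$ consist of the pairs $(b,\chi)$, where $b\in B$ and $\chi$ assigns an element of $\Lambda$ to each $(s,i)$ with $s\in\Omega$ and $s_i=b$. Identify $a\in A$ with $(a,1)$, where $1$ is the constant function. Take a basic element, with image $\lambda\in\Lambda$, whose partial automorphism has domain $D$. For $s\in\Omega$ and $0\leq i\leq n$, put $c(s,i)=\lambda$ if $s_1,\dots,s_i\in D$, and $c(s,i)=1$ otherwise. Then $c(s,0)=\lambda$, and $c(s,n)=1$ because $s$ is large. Let the basic element act by
\[
(b,\chi)\mapsto(\lambda b,\chi'),\qquad\chi'(\lambda s,i)=c(s,i-1)\,\chi(s,i)\,c(s,i)^{-1}.
\]
If $s_i\in D$ then $c(s,i-1)=c(s,i)$, so this permutation extends the given partial automorphism. On each $H_j$ the formula defines an action, since $U_j$ is $H_j$-invariant. Hence $\Gamma$ acts on $B'$, and $\Gamma A\subseteq B'$ is a stage above $B$.

To a tuple $((s_1,\chi_1),\dots,(s_n,\chi_n))$ with $s\in\Omega$ assign the product
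\[
\chi_1(s,1)\chi_2(s,2)\cdots\chi_n(s,n)\in\Lambda.
\]
By telescoping, each basic element multiplies this product on the left by its image in $\Lambda$. The same then holds for every element of $G$. So $\gamma$ moves the image of $\bar y$ in the new stage.
\end{proof}

For the next two lemmas, fix $H=H_i$ and $U=U_i$.

\begin{lemma}\label{L:branch}
Every finite subset of $X\setminus U$ lies in an $H$-invariant set $Y\subseteq X$ that admits a map $\beta\colon Y\to H$ with the following properties:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $\beta(\eta y)=\eta\beta(y)$ for $\eta\in H$ and $y\in Y$;
\item $\beta(y)=\beta(z)$ whenever $y,z\in Y$ and $(y,z)$ is small.
\end{enumerate}
In particular, if $1\neq k\in H$ and $(y,ky)$ is small, then $y\in U$.
\end{lemma}

\begin{proof}
Choose a stage $B$ such that $Y=\pi_B^{-1}(B\setminus U)$ contains the given finite set. Let $\mathcal V$ be the set of translates of $U$ in $B$. Let $B'$ consist of the pairs $(b,\chi)$, where $b\in B$ and $\chi\colon\{V\in\mathcal V: b\notin V\}\to H$. Again identify $a\in A$ with $(a,1)$. A basic element $\gamma$ acts by
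\[
(b,\chi)\mapsto(\gamma b,\chi'),\qquad\chi'(\gamma V)=c_\gamma(V)\chi(V),
\]
where $c_\gamma(V)=\gamma$ if $\gamma\in H$ and $V=U$, and $c_\gamma(V)=1$ otherwise. As $H$ fixes $U\in\mathcal V$, this defines an action of $\Gamma$. For $b\in U$ the function $\chi$ is undefined at $U$, so the basic elements extend their partial automorphisms. Thus $\Gamma A\subseteq B'$ is a stage above $B$.

If $y\in Y$ has image $(b,\chi)$ in this stage, put $\beta(y)=\chi(U)$. Property (i) is immediate. Every $\gamma\in\Gamma$ acts by the displayed formula for some function $c_\gamma\colon\mathcal V\to H$. So on the translate $\gamma A$, the value $\chi(U)$ equals $c_\gamma(\gamma^{-1}U)$ wherever it is defined. This gives (ii).
\end{proof}

The last lemma says that an orbit of a product of two involutions cannot leave $U$ and come back.

\begin{lemma}\label{L:return}
Let $k\in H$ be an involution, let $B_0$ be a stage, and let $L$ be a positive integer. There is a stage $B_1$ above $B_0$ with the following property. Suppose that $h\in G$, $h^2=1$, $\sigma=hk$, the pair $(y,\sigma y)$ is small, and $0\leq l\leq L$. If $\pi_{B_1}(y)$ and $\pi_{B_1}(\sigma^ly)$ lie in $U$, then $\pi_{B_0}(\sigma^jy)\in U$ for $0\leq j\leq l$.
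\end{lemma}

\begin{proof}
The pairs $(h,y)$ that violate the statement for $B_1$ form a closed subset of $G\times X$, which shrinks as $B_1$ rises. By compactness it suffices to show that, for $h,y$ as above and $y_j=\sigma^jy$, the set $\{j\in\mathbb Z:y_j\in U\}$ is an interval.

If it is not, we may reindex so that $y_0,y_l\in U$ and $y_1,\dots,y_{l-1}\notin U$, with $l\geq2$. Apply Lemma~\ref{L:branch} to these last points. Consecutive points $y_j$ form small pairs, so $\beta(y_1)=\beta(y_{l-1})$. The pair $(ky_0,y_l)$ lies in $U$, so its image under $h$, which is $(y_1,ky_{l-1})$, is small. Hence $\beta(y_1)=k\beta(y_{l-1})=k\beta(y_1)$, a contradiction.
\end{proof}

\section{Amalgamation classes built from tiling systems}\label{S:class}

Fix a tiling system $\tau=(\Theta,\Hor,\Ver,t_0,t_1)$.

\subsection{The two classes}

An \emph{$n$-ladder} is a pair $(\bar x\mid\bar x')$ of $n$-tuples, with repetitions allowed. Its \emph{flip} is $(\bar x'\mid\bar x)$, and it is \emph{degenerate} if $\bar x=\bar x'$. A permutation \emph{swaps} a ladder if it sends the ladder to its flip. Ladders are concatenated side by side. A \emph{window} is a $6$-ladder, so a pair of windows is a $12$-ladder. An ordered pair of points is a $1$-ladder.

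The language has a ternary symbol $E$, a symbol $R$ for $1$-ladders, a symbol $I$ for windows, symbols $T_t$ $(t\in\Theta)$ for pairs of windows, and symbols $O_6$ and $O_{14}$ for $6$-ladders and $14$-ladders. We call $I$ and the $T_t$ the \emph{marks}. The first requirement is the following.
\begin{enumerate}[label=(R\arabic*),start=0]
\item $E$ holds only on triples of distinct points. Neither $R$ nor any mark holds on a degenerate ladder. At most one $T_t$ holds on any pair of windows. No $O_n$ holds on both a ladder and its flip.
\end{enumerate}
For $n\in\{6,14\}$, an $n$-ladder is \emph{neutral} if $O_n$ holds neither on it nor on its flip. By (R0), \emph{a $6$- or $14$-ladder swapped by an automorphism is neutral}.

A \emph{configuration} is a $14$-ladder, regarded as an $8$-ladder $(x_0,\dots,x_7\mid x_0',\dots,x_7')$ followed by a window $Q$. It determines three further windows:
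\begin{gather*}
P=(x_0,\dots,x_5\mid x_0',\dots,x_5'),\qquad P^+=(x_2,\dots,x_7\mid x_2',\dots,x_7'),\\
S=(x_0',\dots,x_5'\mid x_2,\dots,x_7).
\end{gather*}
The configuration is \emph{active} if it is neutral, $S$ is neutral, and $E(x_i,x_{i+1},x_{i+2})$ holds for $0\leq i\leq5$. It \emph{starts on the axis} if $(x_0',x_1')=(x_1,x_0)$, and it \emph{ends on the axis} if $(x_6',x_7')=(x_7,x_6)$.

\begin{definition}
The class $\cC_\tau$ consists of the finite structures that satisfy (R0) and in which every active configuration obeys the following rules.
\begin{enumerate}[label=(R\arabic*)]
\item If $I(P)$ holds or the configuration starts on the axis, then $I(P^+)$ or $T_{t_0}(P^+,P^+)$ holds.
\item If the configuration ends on the axis, then neither $I(P)$ nor any $T_t(P,P)$ holds.
\item If $T_t(P,Q)$, then $I(P^+)$, or $T_{t_1}(P,P)$, or $T_{t'}(P^+,Q)$ for some $t'$ with $(t,t')\in\Hor$.
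\item If $T_t(Q,P)$, then $I(P^+)$, or $T_{t_1}(P,P)$, or $T_{t'}(Q,P^+)$ for some $t'$ with $(t,t')\in\Ver$.
\end{enumerate}
The class $\cD_\tau$ is defined in the same way, except that in (R1) ``starts on the axis'' is replaced by ``starts on the axis and $R(x_0,x_1)$ holds''.
\end{definition}

Informally, $I$ is a signal that travels along a path of windows. It can die out only by building a complete tiling, and it may abandon an attempt at any time and begin again.

All the conditions are universal sentences in at most $28$ variables. So each class has the form $\Forb_e(\cF)$ for a finite $\cF$ computable from $\tau$. We make two observations.
\begin{enumerate}[label=(\Alph*),noitemsep]
\item Given (R0), a degenerate active configuration breaks no rule. Indeed, the marks in the hypotheses fail on degenerate ladders, and starting on the axis would give $x_0=x_1$, contrary to $E(x_0,x_1,x_2)$.
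\item A finite structure satisfying (R0), in which $E$ is empty or consists of one triple and its reverse, has no active configurations. It therefore lies in both classes.
\end{enumerate}

\begin{lemma}\label{L:amalg}
Both $\cC_\tau$ and $\cD_\tau$ are Fra\"iss\'e classes with strong amalgamation, and the automorphism groups of their limits are primitive.
\end{lemma}

\begin{proof}
Let $B_1,B_2$ be members of the class with common substructure $B_1\cap B_2$, possibly empty. Take the union of the two structures. For every nondegenerate $14$-ladder contained in neither $B_1$ nor $B_2$, put $O_{14}$ on exactly one of the ladder and its flip. Then (R0) holds, and every active configuration is degenerate or lies in some $B_i$. By (A), the result belongs to the class.

By (R0), no relation holds in a one-point member, so the automorphism group of the limit is transitive. Let $p,q$ be types of ordered pairs of distinct points. By (B), there is a triple $(a,b,c)$ in which $(a,b)$ and $(b,c)$ have type $p$ and $(a,c)$ has type $q$. So an invariant equivalence relation containing $p$ also contains $q$.
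\end{proof}

\subsection{Two involutions produce a tiling}

\begin{lemma}\label{L:tiling}
Let $\cK$ be $\cC_\tau$ or $\cD_\tau$, and let $N$ be a member of $\cK$ or its limit. Let $g,h\in\Aut(N)$ be involutions such that $hg$ has finite order. Suppose that
\[
gx_0=x_1,\qquad hx_1=x_2,\qquad E(x_0,x_1,x_2),\qquad E(x_2,x_1,x_0),
\]
and, if $\cK=\cD_\tau$, that $R(x_0,x_1)$ holds. Then $\tau$ is solvable.
\end{lemma}

\begin{proof}
Put $\sigma=hg$, $x_{2j}=\sigma^jx_0$ and $x_{2j+1}=\sigma^jx_1$ for $j\in\mathbb Z$. This agrees with the given $x_2$. We have $gx_i=x_{1-i}$ and $hx_i=x_{3-i}$. Applying $h$ to $(x_2,x_1,x_0)$ gives $E(x_1,x_2,x_3)$. Applying powers of $\sigma$ then gives $E(x_i,x_{i+1},x_{i+2})$ for all $i$. Let
\[
P_j=(x_{2j},\dots,x_{2j+5}\mid gx_{2j},\dots,gx_{2j+5}).
\]
For all $j$ and $l$, the configuration with $P=P_j$, $P^+=P_{j+1}$ and $Q=P_l$ is active, because $g$ swaps it and $h$ swaps its window $S$. It starts on the axis for $j=0$ and ends on the axis for $j=-3$.

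Choose $n\geq4$ with $\sigma^n=1$. By (R2), the window $P_{n-3}=P_{-3}$ does not satisfy $I$, and $(P_{n-3},P_{n-3})$ carries no tile. Let $a$ be the largest index in $[0,n-3]$ such that $a=0$ or $I(P_a)$ holds. Then $a<n-3$, and (R1) gives $T_{t_0}(P_{a+1},P_{a+1})$. Let $b$ be the least index in $(a,n-3]$ with $T_{t_1}(P_b,P_b)$, or $b=n-3$ if there is none.

For $a<j<b$, neither $I(P_{j+1})$ nor $T_{t_1}(P_j,P_j)$ holds. By (R3) and (R4), a tile on $(P_j,P_l)$ forces a horizontally matching tile on $(P_{j+1},P_l)$, and a tile on $(P_l,P_j)$ forces a vertically matching tile on $(P_l,P_{j+1})$. Hence every pair $(P_i,P_j)$ with $a<i,j\leq b$ carries a tile, which is unique by (R0), and neighbouring tiles match. Since $(P_b,P_b)$ carries a tile, $b\neq n-3$, and so this tile is $t_1$. We have found a tiling of side $b-a$.
\end{proof}

\section{Solving extension problems in the two classes}\label{S:solve}

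Call an action of a finite group on a structure \emph{quiet} if no element $\eta$ with $\eta^2=1$ swaps a ladder on which $R$ or a mark holds. This section is devoted to the following proposition.

\begin{proposition}\label{P:solve}
Let $\cK$ be $\cC_\tau$ or $\cD_\tau$. An extension problem on $A\in\cK$ has a solution in $\cK$ in each of the following cases:
\begin{enumerate}[label=(\alph*),noitemsep]
\item $r=0$;
\item $r=1$ and $e=0$;
\item $\tau$ is solvable;
\item $\cK=\cD_\tau$ and each $H_i$ acts quietly on $U_i$.
\end{enumerate}
In case (d), the solution can be chosen so that $\Gamma$ acts through a finite quotient whose action is quiet.
\end{proposition}

The proof has two steps. First we define the marks on the ladders of $X$ swapped by a single involution. Then we combine these definitions and descend to a stage.

Fix the problem, and let $\Gamma$, $G$ and $X$ be as in Section~\ref{S:ext}. In $X$ and in every stage, interpret $E$ and $R$ as the sets of translates of the corresponding tuples of $A$. Call a $6$- or $14$-ladder in $X$, or in a stage, \emph{forced} if it is a translate of a neutral ladder of $A$ or is swapped by an element of $G$. A configuration in $X$ is \emph{active} if it is forced, its window $S$ is forced, and its six triples satisfy $E$.

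By compactness, a ladder of $X$ is forced exactly when all its images in stages are forced, and likewise for $E$ and $R$. By (S2) and (R0), we have the following.
\begin{enumerate}[label=(\Alph*),start=3]
\item A forced ladder of $X$, or of a stage, whose entries lie in $A$ is neutral in $A$. A tuple in $A$ that satisfies $E$ or $R$ in $X$, or in a stage, satisfies it in $A$.
\end{enumerate}

\subsection{The marks along one involution}

\begin{lemma}\label{L:marks}
Assume that one of (b), (c), (d) holds. Let $k$ be an involution in $H=H_i$, and put $U=U_i$. One can assign truth values to the marks on all ladders $(\bar x\mid k\bar x)$ in $X$ so that:
\begin{enumerate}[label=(\roman*),noitemsep]
\item the values are locally constant in $\bar x$ and invariant under the centralizer $C_H(k)$, and at most one $T_t$ is true on any ladder;
\item on ladders contained in $U$, the values agree with those in $A$;
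\item every active configuration in $X$ swapped by $k$ obeys the rules of $\cK$.
\end{enumerate}
In case (d), all the values can be taken to be false.
\end{lemma}

\begin{proof}
In case (d), make all the values false. Quietness gives (ii). A rule could then be broken only by a configuration that starts on the axis and satisfies $R(x_0,x_1)$. But then $(x_0,x_1)=(x_0,kx_0)$ is small, so it lies in $U$ by Lemma~\ref{L:branch}. This contradicts quietness.

We treat (b) and (c) together. In case (c), fix a tiling $f$ of side $m$. In case (b), put $m=1$; no tiling will be needed. Fix a stage $B_0$, and take $B_1$ from Lemma~\ref{L:return} with $L=m+3$. A tuple in $X$ is \emph{inner} if $\pi_{B_1}$ maps it into $U$, and \emph{outer} otherwise. It \emph{has a shadow} if $\pi_{B_0}$ maps it into $U$, and this image is then its \emph{shadow}. Inner tuples have shadows, and a tuple in $U$ is inner and is its own shadow.

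\medskip
\noindent\emph{Regular windows.}
Identify the window $(\bar x\mid k\bar x)$ with the $6$-tuple $\bar x$, and split $\bar x$ into three consecutive pairs $z_{-1},z_0,z_1$. Call the window \emph{regular} if $z_0$ is outer, any three consecutive entries of $\bar x$ satisfy $E$, and there is $h\in G$ with
\[
h^2=1,\qquad hkz_{-1}=z_0,\qquad hkz_0=z_1.
\]
Such an $h$ sends $(z_0,kz_0)$ to $(kz_{-1},z_1)$. The tuple $(z_0,kz_0)$ is large by Lemma~\ref{L:branch}, so $h$ is unique by Lemma~\ref{L:free}. The regular windows form a closed set. On this set $h$ is a continuous function of the window, since its graph is closed.

For a regular window, put $\sigma=hk$ and $z_j=\sigma^jz_0$ for all $j\in\mathbb Z$. Let $a$ and $b$ be the least positive integers such that $z_{-a}$ and $z_b$ are inner, with value $\infty$ if there is none. They depend only on $\pi_{B_1}(z_0)$ and on the action of $h$ on $B_1$, so they are locally constant. Each entry $y$ of each $z_j$ has $(y,\sigma y)$ small, because of the $E$-triples. So, by the choice of $B_1$,
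\begin{equation}\label{E:short}
\text{a regular window with $a+b\leq m+3$ has a shadow.}
\end{equation}

In case (b) there are no regular windows. Indeed, there $G=H$. Take an entry $y$ of $z_0$ outside $U$. Lemma~\ref{L:branch} gives $\beta(y)=\beta(\sigma y)=\sigma\beta(y)$, so $\sigma=1$. Then $z_0=z_1$, which is impossible because $E$ holds only on triples of distinct points.

\medskip
\noindent\emph{Labels.}
We label each window by an element of $U^6$ (a \emph{shadow label}), by a number in $\{0,\dots,m\}$, or by a blank.
\begin{enumerate}[label=(L\arabic*),noitemsep]
\item If $z_0$ is inner and the window has a shadow, the label is its shadow.
\item If $z_0$ is inner and $z_1$ has no shadow, the label is $0$.
\item In all other cases with $z_0$ inner, the label is blank.
\item If the window is regular and $a+b\leq m+3$, the label is its shadow, which exists by \eqref{E:short}.
\item If the window is regular and $a+b>m+3$, the label is $a-1$ when $a\leq m+1$, and blank otherwise.
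\end{enumerate}
This is a locally constant function on a closed set of windows. It is equivariant under $C_H(k)$, which acts naturally on $U^6$ and trivially on the other labels. Choose a stage through which it factors. Give each remaining window the label determined by its image in that stage, or a blank if none is determined. The extended function is still locally constant and equivariant.

Declare $I(P)$ true if $P$ has label $0$, or has a shadow label $\bar u$ with $I(\bar u\mid k\bar u)$ true in $A$. Declare $T_t(P,Q)$ true if $P$ and $Q$ have labels $i,j\in\{1,\dots,m\}$ with $f(i,j)=t$, or have shadow labels $\bar u,\bar v$ with $T_t((\bar u\mid k\bar u),(\bar v\mid k\bar v))$ true in $A$. All other values are false. Positive labels do not occur in case (b). Properties (i) and (ii) are clear.

\medskip
\noindent\emph{How the labels change along a configuration.}
Take an active configuration swapped by $k$. Split $(x_0,\dots,x_7)$ into consecutive pairs $u_0,u_1,u_2,u_3$, so that $P=(u_0,u_1,u_2)$ and $P^+=(u_1,u_2,u_3)$.

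Suppose that $u_1$ or $u_2$ is outer. The window $S$ contains $u_1,ku_1,u_2,ku_2$, so it is large. Being forced, it is swapped by some $h\in G$, and $h^2=1$ by Lemma~\ref{L:free}. Thus $hku_j=u_{j+1}$ for $j=0,1,2$. It follows that $P$ is regular if $u_1$ is outer, and $P^+$ is regular if $u_2$ is outer, in both cases with this $h$. If both are outer, passing from $P$ to $P^+$ replaces $(a,b)$ by $(a+1,b-1)$. In particular, the labels of $P$ and $P^+$ are always given by (L1)--(L5).

\smallskip
\noindent\textbf{Claim 1.} If $P$ has a shadow label, then $P^+$ has a shadow label or label $0$.

Both $u_1$ and $u_2$ have shadows. If $u_2$ is inner, then (L1) or (L2) applies to $P^+$. If $u_2$ is outer and $u_1$ is inner, then $P^+$ is regular with $a=1$. If both are outer, then (L4) applies to $P$, and hence to $P^+$.

\smallskip
\noindent\textbf{Claim 2.} If $P$ has label $i<m$, then $P^+$ has label $i+1$, or both labels are $0$.

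If $P$ is labelled by (L2), then $u_1$ is inner and $u_2$ has no shadow. So $P^+$ is regular with $a=1$. By \eqref{E:short} it falls under (L5) and has label $0$. If $P$ is labelled by (L5), then $a\leq m$ and $a+b>m+3$, so $b>1$. Thus $u_2$ is outer, and $P^+$ has label $i+1$.

\smallskip
\noindent\textbf{Claim 3.} If the configuration starts on the axis, then $P$ has a shadow label or label $0$.

The pair $u_0=(x_0,kx_0)$ is small, since it is part of an $E$-triple. By Lemma~\ref{L:branch} it lies in $U$. If $u_1$ is inner, then (L1) or (L2) applies to $P$. Otherwise $P$ is regular with $a=1$.

\smallskip
\noindent\textbf{Claim 4.} If the configuration ends on the axis, then $u_3$ lies in $U$ and the label of $P$ is not a number.

The first assertion is proved as in Claim 3. A numerical label from (L5) would give $a\leq m+1$ and $b\leq2$, contrary to $a+b>m+3$. If (L2) applied to $P$, then $P^+$ would be regular with $a=b=1$ and would have no shadow, contrary to \eqref{E:short}.

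\medskip
\noindent\emph{The rules.}
Suppose that $(x_0,\dots,x_7)$ has a shadow $\bar u$. For any $\bar v\in U^6$, the ladder $(\bar u\bar v\mid k\bar u\,k\bar v)$ is an active configuration of $A$, by (C) and the fact that $k$ acts on $U$ as an automorphism. It starts or ends on the axis, or satisfies $R(x_0,x_1)$, whenever the original configuration does. We call it a \emph{shadow configuration}. It obeys the rules, since $A\in\cK$.

Assume the hypothesis of (R1). By the definition of $I$ or by Claim 3, $P$ has label $0$ or a shadow label. In the first case, Claim 2 and $f(1,1)=t_0$ give the conclusion. In the second, by Claim 1, either $P^+$ has label $0$, or it has a shadow label and we apply (R1) to a shadow configuration.

For (R2), Claim 4 shows that $I(P)$ or $T_t(P,P)$ could be true only if $P$ had a shadow label. As $u_3$ lies in $U$, a shadow configuration would then break (R2) in $A$.

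For (R3), let $T_t(P,Q)$ be true. Suppose first that $P$ and $Q$ have shadow labels. By Claim 1, either $I(P^+)$ is true, or we may apply (R3) to the shadow configuration in which $\bar v$ is the label of $Q$. Suppose next that they have labels $i,j\geq1$. If $i=m$, then $T_{t_1}(P,P)$ is true. If $i<m$, Claim 2 shows that $(P^+,Q)$ carries the matching tile $f(i+1,j)$. The proof of (R4) is the same, with the coordinates of $f$ exchanged.
\end{proof}

\subsection{Descending to a finite structure}

\begin{proof}[Proof of Proposition~\ref{P:solve}]
By Fact~\ref{F:HR}, we can choose finitely many representatives $k\in\bigcup_iH_i$ for the conjugacy classes of involutions of $G$. In case (a) there are none. Apply Lemma~\ref{L:marks} to each representative.

We assign truth values to the marks on all $6$- and $12$-ladders of $X$ that are small or are swapped by an involution. A translate of a ladder of $A$ receives the values of that ladder in $A$. A ladder $\gamma(\bar x\mid k\bar x)$, where $\gamma\in G$, receives the values given to $(\bar x\mid k\bar x)$ by Lemma~\ref{L:marks}.

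This is well defined. On small ladders, use (S2), Lemma~\ref{L:marks}(ii), and the fact that a small ladder $(\bar x\mid k\bar x)$ lies in the set $U_i$ belonging to $k$. A large ladder is swapped by at most one element of $G$, by Lemma~\ref{L:free}. So it determines $\gamma k\gamma^{-1}$. Hence it determines $k$, and it determines $\gamma$ up to the centralizer of $k$. Now use Fact~\ref{F:HR} and Lemma~\ref{L:marks}(i).

For each mark, the set where it is true and the set where it is false are disjoint and $G$-invariant. Both are closed, being finite unions of sets $GZ$ with $Z$ compact. The true sets of distinct $T_t$ are disjoint. No true set contains a degenerate ladder: a degenerate ladder swapped by an involution is fixed by it, hence is small, and $A$ satisfies (R0). Choose a stage $B_*$ in which all these pairs of disjoint closed sets have disjoint images. In particular, the images of the true sets contain no degenerate ladders.

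We make every stage $B$ above $B_*$ into a structure. The relations $E$ and $R$ have already been defined. A mark holds on a ladder if the image of the ladder in $B_*$ lies in the image of the true set. On small ladders, $O_n$ consists of the translates of the ladders satisfying $O_n$ in $A$. The large $n$-ladders that are not swapped by any element of $\Gamma$ fall into pairs of distinct orbits exchanged by the flip, and we put $O_n$ on one orbit from each pair. It holds on no other large ladder.

Then $\Gamma$ acts on $B$ by automorphisms. By (S2) and the choice of $B_*$, the structure $B$ satisfies (R0) and has $A$ as a substructure. The neutral ladders of $B$ are exactly the forced ones. We show that $B\in\cK$ for all sufficiently high $B$.

Let $W_B$ be the finite set of active configurations of $B$ that break a rule. If $B'$ is above $B$, then $W_{B'}$ maps into $W_B$. Indeed, the projection preserves $E$, $R$, forced ladders and equalities, and it preserves both the truth and the falsity of the marks. It therefore suffices to show that some $W_B$ is empty.

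Suppose not. Then there is a configuration $w$ in $X$ whose image lies in $W_B$ for every $B$ above $B_*$. It is active in $X$. In a sufficiently high stage, the two axis conditions and $R(x_0,x_1)$ have the same truth values as in $X$. So $w$ breaks a rule when the marks are pulled back from $B_*$ to $X$. These pulled-back marks agree with the assigned values wherever the latter are defined.

If $w$ is small, then by (C) it is a translate of an active configuration of $A$ that breaks a rule. This is impossible. So $w$ is large. Being forced, it is swapped by some $g\in G$, and $g^2=1$ by Lemma~\ref{L:free}. By (A), $w$ is not degenerate, so $g$ is an involution. After translating $w$, we may assume that $g$ is one of the representatives $k$. This contradicts Lemma~\ref{L:marks}(iii). Hence every sufficiently high stage is a solution in $\cK$.

It remains to prove the last assertion. In case (d), no ladder $(\bar x\mid k\bar x)$ of $B$ carries a mark, since it lifts to a ladder of the same form in $X$. By Lemma~\ref{L:branch} and quietness, the closed set $\{(y,ky):y\in X\}$ is disjoint from $R$, and this persists in all sufficiently high stages. For such a solution $B$, no $\gamma\in G$ with $\gamma^2=1$ swaps a ladder of $B$ on which $R$ or a mark holds.

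As $K$ ranges over the open normal subgroups of $G$, the closed sets $\{\gamma:\gamma^2\in K\}$ decrease to $\{\gamma:\gamma^2=1\}$. By compactness, there is a $K$ acting trivially on $B$ for which these two sets induce the same permutations of $B$. The finite quotient $G/K$ of $\Gamma$ acts quietly on $B$.
\end{proof}

\section{The automorphism groups of the Fra\"iss\'e limits}\label{S:aut}

We now prove Theorem~\ref{T:main}. Let $\cK$ be $\cC_\tau$ or $\cD_\tau$, and let $M$ be its limit. By homogeneity, a solution in $\cK$ to a problem on $A\subseteq M$ can be embedded in $M$ over $A$.

\subsection{Admissibility and coherence}

Strong amalgamation and primitivity were proved in Lemma~\ref{L:amalg}. EPPA is Proposition~\ref{P:solve}(a), applied to the list of all partial automorphisms of $A$.

For the lifting property, let $U\subseteq M$ be finite, put $H=\Aut(U)$, and enumerate $M$. Suppose that the action of $H$ has been extended to a finite $U_n\subseteq M$, where $U_0=U$. Add the $n$th point of $M$ to $U_n$ and apply Proposition~\ref{P:solve}(b). This extends the action to a finite $U_{n+1}$ containing that point. The union of these actions is an action on $M$.

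Thus both families are admissible. Part (i) of Theorem~\ref{T:main} follows from Proposition~\ref{P:solve}(c) and Lemma~\ref{L:coh}.

\subsection{Dense periodic subgroups}

We prove part (ii). Let $\cK=\cC_\tau$, and suppose that $\Delta\leq\Aut(M)$ is dense and periodic. By (B), the two-point structure with no relations lies in $\cK$. So some element of $\Delta$ exchanges two points. It has even order, and hence $\Delta$ contains an involution $g$.

Choose $x_0$ with $x_1=gx_0\neq x_0$. By (B), there is $x_2\in M$ such that $(x_1,x_2)$ has the same type as $(x_0,x_1)$, and both $E(x_0,x_1,x_2)$ and $E(x_2,x_1,x_0)$ hold. By density, some $\delta\in\Delta$ sends $(x_0,x_1)$ to $(x_1,x_2)$. The involution $h=\delta g\delta^{-1}$ sends $x_1$ to $x_2$, and $hg\in\Delta$ has finite order. By Lemma~\ref{L:tiling}, $\tau$ is solvable.

Now let $\cK=\cD_\tau$. Let $A$ be the structure on $\{x_0,x_1,x_2\}$ whose only relations are
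\[
E(x_0,x_1,x_2),\quad E(x_2,x_1,x_0),\quad R(x_0,x_1),\quad R(x_1,x_0).
\]
It lies in $\cD_\tau$ by (B). The transpositions of $\{x_0,x_1\}$ and of $\{x_1,x_2\}$ belong to $\Part(A)$. A coherent map sends them to involutions $g$ and $h$ of a finite structure. If that structure lies in $\cD_\tau$, then $\tau$ is solvable by Lemma~\ref{L:tiling}. This proves (ii).

\subsection{A dense locally finite subgroup}

We prove part (iii) by a chain construction like that of \cite[Proposition 5.1]{SS}, using only quiet actions. Let $\cK=\cD_\tau$, and enumerate the finite partial automorphisms of $M$ as $p_0,p_1,\dots$. We construct finite substructures $A_n\subseteq M$ and finite groups $\Lambda_n$ acting quietly on them. Start with the trivial group acting on the empty set.

Given $\Lambda_n$ and $A_n$, consider the extension problem on $A_n\cup\dom(p_n)\cup\range(p_n)$ that consists of this action and of $p_n$. Proposition~\ref{P:solve}(d) gives a solution $A_{n+1}\subseteq M$ and a finite quotient $\Lambda_{n+1}$ of $\Lambda_n*\mathbb Z$ acting quietly on it. The natural homomorphism $\Lambda_n\to\Lambda_{n+1}$ respects the action on $A_n$, and some element of $\Lambda_{n+1}$ extends $p_n$.

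The direct limit of the groups $\Lambda_n$ is locally finite and acts by automorphisms on $\bigcup_nA_n=M$. Its image in $\Aut(M)$ is locally finite and contains an extension of every $p_n$, so it is dense. This completes the proof of Theorem~\ref{T:main}. \qed

\medskip
All our classes have EPPA, and our rules need relations of high arity. So the method leaves two problems open.

\medskip
\noindent\textbf{Question.} Is ordinary EPPA decidable for Fra\"iss\'e classes given by finitely many forbidden substructures? In a binary language, do EPPA and the lifting property imply coherent EPPA?

\end{document}
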